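\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\def\RR{\mathbb{R}}

\begin{document}

\title{Success functions in large contests: A short proof with one axiom fewer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Azrieli and Chambers use five axioms to characterize the success functions of large contests in which an agent wins when their random performance clears a market clearing cutoff. We give a short proof of their theorem. It rests on the observation that market clearing forces every winning probability to be attained against a competition with at most two effort levels. The argument also shows that one of the five axioms, continuity in the competition, follows from the others. For additive noise, we show that their characterization needs one more axiom and give a short proof of the amended statement.
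\end{abstract}

\section{Introduction}\label{sec-introduction}

In a contest with a continuum of agents, a \emph{Contest Success Function (CSF)} gives the probability of winning for each effort level and each distribution of efforts in the population. A natural way to generate one is to let effort determine performance up to noise, as in \citet{lazear1981}, and to reward everyone above a cutoff that just exhausts the supply of prizes. \citet{AC2024}, henceforth AC, call the result a \emph{Random Performance Function (RPF)}. Their main theorem identifies RPFs by five axioms. The central one, Co-monotonicity, says that agents at all effort levels agree on which of two competitions is tougher.

Theorem \ref{thm-main} below contains AC's theorem, and our contribution is a simpler proof. The original argument follows the cutoff along mixtures of effort distributions. It uses an integral inequality to place a mixture between its components, and two rounds of extracting sub-subsequences, one for each direction of the theorem. The first round also needs dominated convergence. We use none of these. For sufficiency, we write down a competition with at most two atoms against which a given effort wins with a prescribed probability. The performance distributions are then increasing bijections from $\RR$ to $(0,1)$, so their continuity needs no separate argument. For necessity, the two axioms that are not immediate both follow from the sign of excess demand at a fixed cutoff. The shorter proof also gives more: sufficiency never uses AC's axiom of $p$-Continuity, which is therefore redundant.

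Theorem \ref{thm-additive} treats additive noise, the subject of AC's second theorem. That theorem, as stated in the arXiv version, admits a counterexample. We add the missing axiom and prove the amended statement in a few lines.

AC's proof is the closest earlier work, and it is the only proof of their theorem that we know of. We keep three of its devices: defining the cutoff from the winning probability of a reference effort, reading the performance distributions off the CSF, and evaluating market clearing at a single atom. Turning agreement among rankings into a one-dimensional index is an older idea, found in the simple scalability of \citet{tversky1969}, and RPFs resemble the parametric division rules of \citet{young1987}. In the theory of such rules it is well known that awards which move together and add up to the endowment must be continuous in the endowment; see, e.g., \citet[Section 2.6.2]{schlegel2026}. Our two-atom argument is in the same spirit, although here the budget is fixed and the population weights vary. Locating the root of a monotone equation by checking signs is standard in statistics \citep[Lemma 5.10]{vaart1998}. No result from these works is used in the proofs.

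\section{Contest success functions}\label{sec-CSF}

The model and the terminology are AC's. A mass $k\in(0,1)$ of identical prizes is available to a unit mass of agents, and efforts lie in $E=(0,\infty)$. A \emph{competition} is a Borel measure $p$ on $E$ with $k<p(E)\le 1$, the missing mass being those who stay out. The set of competitions is $\Delta_k$. We write $\delta_e$ for the unit mass at $e$.

\begin{definition}\label{def-CSF}
A CSF is a function $W:E\times\Delta_k\to[0,1]$, measurable in its first argument, that clears the market:
\begin{equation}\label{eqn-clear}
\int W(e,p)\,dp(e)=k\qquad\text{for all }p\in\Delta_k.
\end{equation}
\end{definition}

In particular, $W(b,\delta_b)=k$ for every $b\in E$.

\section{Random Performance Functions}\label{sec-RPF}

In the next definition, $F_e$ is the distribution of the performance that effort $e$ produces, and $D(x,p)$ is the demand for prizes when the cutoff is $x$.

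\begin{definition}\label{def-RPF}
A CSF $W$ is an RPF if there are cumulative distribution functions (cdfs) $\{F_e\}_{e\in E}$ on $\RR$ with three properties:
\begin{enumerate}
\item For fixed $e$, $F_e(x)$ is continuous and strictly increasing in $x$.
\item For fixed $x$, $F_e(x)$ is continuous and strictly decreasing in $e$, and tends to $0$ as $e\to\infty$.
\item $W(e,p)=1-F_e(s(p))$ for all $e$ and $p$, where $s(p)$ is the unique $x\in\RR$ at which
$$D(x,p):=\int[1-F_e(x)]\,dp(e)$$
equals $k$.
\end{enumerate}
\end{definition}

\begin{remark}\label{remark-cutoff}
Under conditions 1 and 2, $D(x,p)$ is well defined and strictly decreasing in $x$. To verify condition 3 for a CSF it is then enough to find \emph{some} function $s:\Delta_k\to\RR$ with $W(e,p)=1-F_e(s(p))$. Indeed, (\ref{eqn-clear}) gives $D(s(p),p)=k$, and there can be no second solution.
\end{remark}

\subsection{Characterization}

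These are AC's five axioms. Each is required for all $e,e'\in E$ and $p,p'\in\Delta_k$.

\bigskip

\noindent\textbf{$e$-Continuity:} The function $W(\cdot,p)$ is continuous.

\medskip

\noindent\textbf{$p$-Continuity:} The function $\alpha\mapsto W(e,\alpha p+(1-\alpha)p')$ is continuous on $[0,1]$.

\medskip

\noindent\textbf{Monotonicity:} The function $W(\cdot,p)$ is strictly increasing and tends to $1$ at infinity.

\medskip

\noindent\textbf{Competitiveness:} $W(e,\delta_b)\to0$ as $b\to\infty$.

\medskip

\noindent\textbf{Co-monotonicity:} $W(e,p)\ge W(e,p')$ implies $W(e',p)\ge W(e',p')$.

\bigskip

AC's Theorem 1 says that a CSF is an RPF exactly when all five hold. We prove it in the following stronger form.

\begin{theorem}\label{thm-main}
Every RPF satisfies the five axioms. Conversely, every CSF that satisfies $e$-Continuity, Monotonicity, Competitiveness and Co-monotonicity is an RPF.
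\end{theorem}

\begin{proof}
(Necessity) Let $W$ be an RPF. Condition 2 at $x=s(p)$ gives $e$-Continuity and Monotonicity. Co-monotonicity holds because $W(e,p)\ge W(e,p')$ is equivalent to $s(p)\le s(p')$, whatever $e$ is. For the other two axioms note that, since $D(\cdot,p)$ is strictly decreasing,
\begin{equation}\label{eqn-sign}
s(p)-x\quad\text{has the same sign as}\quad D(x,p)-k.
\end{equation}
For each $x$ we have $D(x,\delta_b)=1-F_b(x)\to1$ as $b\to\infty$, so $s(\delta_b)>x$ for all large $b$. Thus $s(\delta_b)\to\infty$, which gives Competitiveness. Next let $p_\alpha=\alpha p+(1-\alpha)p'$. Since $D(x,p_\alpha)$ is affine in $\alpha$, (\ref{eqn-sign}) shows that $\{\alpha:s(p_\alpha)>x\}$ and $\{\alpha:s(p_\alpha)<x\}$ are open in $[0,1]$ for every $x$. Hence $s(p_\alpha)$ is continuous in $\alpha$, and so is $W(e,p_\alpha)=1-F_e(s(p_\alpha))$.

\bigskip

(Sufficiency) Let $W$ be a CSF with the four listed properties. All its values lie in $(0,1)$, because $W(\cdot,p)$ is a strictly increasing map from an open interval to $[0,1]$.

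\medskip

\noindent\textbf{Step 1:} \emph{For every $e\in E$ and $y\in(0,1)$ there is $p\in\Delta_k$ with $W(e,p)=y$.}

If $y\ge k$, then $p=(k/y)\delta_e$ belongs to $\Delta_k$, and (\ref{eqn-clear}) gives $W(e,p)=y$.

If $y<k$, use Competitiveness to pick $b$ with $W(e,\delta_b)\le y$. Fix $a>b$ and put
$$z=\sup\{W(a,q)~:~q\in\Delta_k,\ W(e,q)\le y\}.$$
Then $z\ge W(a,\delta_b)>W(b,\delta_b)=k>y$, so $k=\lambda y+(1-\lambda)z$ for some $\lambda\in(0,1)$. Market clearing at $p=\lambda\delta_e+(1-\lambda)\delta_a$ reads
\begin{equation}\label{eqn-two}
\lambda W(e,p)+(1-\lambda)W(a,p)=\lambda y+(1-\lambda)z.
\end{equation}
If $W(e,p)<y$, then $W(a,p)\le z$ by the definition of $z$. If $W(e,p)>y$, then by Co-monotonicity $W(a,p)\ge W(a,q)$ for every $q$ in that definition, so $W(a,p)\ge z$. Either case contradicts (\ref{eqn-two}). Hence $W(e,p)=y$.

\medskip

\noindent\textbf{Step 2:} \emph{The representation.} Put $s(p)=\log\frac{1-W(1,p)}{W(1,p)}$. By Step 1, $s$ maps $\Delta_k$ onto $\RR$. By Co-monotonicity, for every $e$,
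$$s(p)\le s(p')\iff W(1,p)\ge W(1,p')\iff W(e,p)\ge W(e,p').$$
The formula
$$F_e(s(p))=1-W(e,p)$$
therefore gives a well-defined and strictly increasing function $F_e$ on $\RR$. By Step 1 again, its range is all of $(0,1)$. So it has no jumps and its limits are $0$ and $1$, that is, it is a continuous cdf. This is condition 1. Since every $x$ equals some $s(p)$, condition 2 is a restatement of $e$-Continuity and Monotonicity. Condition 3 follows from Remark \ref{remark-cutoff}.
\end{proof}

\begin{remark}
A reader who is content to assume $p$-Continuity can shorten the proof further. In the case $y<k$ of Step 1 we have $W(e,\delta_b)\le y<W(e,\delta_e)$, and the intermediate value theorem, which AC also invoke at this point, supplies a mixture $p$ of $\delta_b$ and $\delta_e$ with $W(e,p)=y$. Equation (\ref{eqn-two}) shows that market clearing does the same job without the axiom.
\end{remark}

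\section{Additive noise}\label{sec-additive}

We turn to the case in which performance is effort plus a shock whose distribution does not depend on effort. For $a>0$, let $p\dotplus a$ be the image of $p$ under the translation $e\mapsto e+a$. For instance, $\delta_b\dotplus a=\delta_{b+a}$.

\begin{definition}
An \emph{Additive RPF} is an RPF for which one can take $F_e(x)=F(x-e)$, with $F$ a continuous and strictly increasing cdf.
\end{definition}

\subsection{Characterization}

AC use two more axioms, required for all $e,e',a\in E$ and $p,p'\in\Delta_k$.

\bigskip

\noindent\textbf{Invariance to Common Shifts:} $W(e+a,p\dotplus a)=W(e,p)$.

\medskip

\noindent\textbf{Invariance to $p$ Shifts:} $W(e,p)=W(e',p')$ implies $W(e,p\dotplus a)=W(e',p'\dotplus a)$.

\begin{theorem}\label{thm-additive}
A CSF is an Additive RPF if and only if it satisfies $e$-Continuity, Monotonicity, Competitiveness and the two invariance axioms.
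\end{theorem}

\begin{proof}
(Necessity) This direction follows AC. The first three axioms come from Theorem \ref{thm-main}. A change of variable gives $D(x+a,p\dotplus a)=D(x,p)$, so $s(p\dotplus a)=s(p)+a$. Now $W(e,p)$ is a one-to-one function of $s(p)-e$. A common shift leaves this difference unchanged, and a shift of $p$ alone adds $a$ to it. Both invariance axioms follow.

\bigskip

(Sufficiency) By Invariance to Common Shifts, $W(c,\delta_b)$ depends only on $b-c$, so we can define $F$ on $\RR$ by
$$F(b-c)=1-W(c,\delta_b),\qquad b,c\in E.$$
Fixing $b$ and varying $c$, $e$-Continuity and Monotonicity show that $F$ is continuous and strictly increasing on each interval $(-\infty,b)$, and tends to $0$ at $-\infty$. Fixing $c$ and varying $b$, Competitiveness shows that $F$ tends to $1$ at $+\infty$. So $F$ is a continuous cdf that maps $\RR$ bijectively to $(0,1)$, and $F_e(x)=F(x-e)$ satisfies conditions 1 and 2.

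Fix $p$ and $e'<e$, and let $a=e-e'$. Monotonicity gives $W(e,p)\in(0,1)$, so there are $b,c\in E$ with $W(e,p)=1-F(b-c)=W(c,\delta_b)$. Invariance to Common Shifts and then Invariance to $p$ Shifts yield
$$W(e',p)=W(e,p\dotplus a)=W(c,\delta_{b+a})=1-F(b-c+a).$$
Thus $e+F^{-1}(1-W(e,p))$ is unchanged when $e$ is replaced by $e'$. Call this constant $s(p)$. Then $W(e,p)=1-F(s(p)-e)$ for every $e$, and Remark \ref{remark-cutoff} gives condition 3.
\end{proof}

\subsection{The role of Competitiveness}

AC's Theorem 2 is the statement above with Competitiveness left out. Its proof constructs a continuous and strictly increasing $F$ but does not check that $F$ tends to $1$ at $+\infty$. This can fail, as it does when every participant has a fixed chance of winning regardless of performance.

\begin{example}
Let $0<\varepsilon<k$, let $\Phi$ be the standard normal cdf, and set
$$W(e,p)=\varepsilon+(1-\varepsilon)\,\Phi(e-t(p)),$$
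where $t(p)$ is chosen so that (\ref{eqn-clear}) holds. There is exactly one such choice: as $t$ runs through $\RR$, the integral $\int[\varepsilon+(1-\varepsilon)\Phi(e-t)]\,dp(e)$ decreases strictly and continuously from $p(E)>k$ to $\varepsilon p(E)<k$. This CSF satisfies $e$-Continuity, Monotonicity and Co-monotonicity. Since $t(p\dotplus a)=t(p)+a$ and $W(e,p)$ is a one-to-one function of $e-t(p)$, it also satisfies both invariance axioms. But $W>\varepsilon$ everywhere, so Competitiveness fails and $W$ is not an RPF, additive or otherwise. Competitiveness therefore cannot be dropped from either of the two theorems above.
\end{example}

\end{document}
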